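\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Asymptotics of the block spectrum and speed of coming down from infinity for arbitrary $\Xi$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study the number and the sizes of the blocks of an arbitrary $\Xi$-coalescent. Given the Poisson process of paintboxes, they follow a flow of Bernstein functions, with an error bound that is uniform in time and in $\Xi$. We deduce a necessary and sufficient condition for the rescaled block spectrum to converge, and we identify all its limits. For Dirichlet coalescents, this gives the theorem of Gonz\'alez Casanova, Mir\'o Pina, Schertzer and Siri-J\'egousse in a stronger topology and under the optimal moment condition. We also treat the process started from infinitely many blocks. We find the entrance law of the self-similar limits, and an integral test that decides whether a $\Xi$-coalescent has a deterministic speed of coming down from infinity, in the sense of convergence in probability. Asymptotics of the site frequency spectrum follow.

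\section{Introduction}

\subsection{$\Xi$-coalescents and their block spectrum}
Let $\Xi\neq0$ be a finite measure on $\Delta=\{p_1\ge p_2\ge\dots\ge0:\sum p_j\le1\}$. Put $a=\Xi(\{0\})$, $p_0=1-\sum_{j\ge1}p_j$, and $\nu(dp)=\Xi(dp)/\sum_{j\ge1} p_j^2$ on $\Delta\setminus\{0\}$. The $\Xi$-coalescent \cite{S} is driven by a Poisson point process $\omega$ of intensity $dt\otimes\nu(dp)$, which we call the environment. At an atom $(t,p)$, each block independently picks box $j\ge1$ with probability $p_j$, or no box with probability $p_0$, and blocks sharing a box merge. In addition, each pair of blocks merges at rate $a$.

For a sample of $n$ individuals, let $\hat\mu^n_t(i)$ be the number of blocks of size $i$ at time $t$. We call $\hat\mu^n_t$ the block spectrum. We write $N_t$ for the number of blocks of the coalescent started from infinitely many singletons.

Our starting point is the work of Gonz\'alez Casanova, Mir\'o Pina, Schertzer and Siri-J\'egousse \cite{GMSS} on general Dirichlet coalescents. There $a=0$, and the paintbox
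\begin{equation}\label{dir}
p^{(k)}=(W_1,\dots,W_k)/(W_1+\dots+W_k)
\end{equation}
is used at rate $R(k)$, the $W_j$ being independent copies of a positive variable $W$. They assume that $R(k)\sim\rho k^{-\alpha}$ with $\alpha\in(0,1)$ and that $\E W^2<\infty$. They prove that $n^{-1}\hat\mu^n_{tn^{\alpha-1}}$ converges in the $M_1$ topology to a self-similar jump process.

We remove the restriction on $\Xi$. Theorem \ref{T2} shows that, on an explicit time scale, the rescaled spectrum of every $\Xi$-coalescent is relatively compact in the $J_1$ topology. It describes all limit points and characterizes convergence. In the Dirichlet case, convergence holds as soon as $\E W^{2-\alpha}<\infty$, and without this moment the coalescent does not exist (Corollary \ref{C1}).

\subsection{Speed of coming down from infinity}
The coalescent comes down from infinity if $N_t<\infty$ a.s.\ for all $t>0$. We say that it has a \emph{deterministic speed} if $N_t/w(t)\to1$ in probability as $t\to0$, for some nonrandom function $w$. Such a speed exists, with almost sure convergence, for $\Lambda$-coalescents \cite{BBL} and under Limic's regularity condition $\int(1-p_0)^2\nu(dp)<\infty$ \cite{L}. Limic left the irregular case open.

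The authors of \cite{GMSS} ask for conditions separating deterministic from stochastic descent, and for an entrance law at infinity for their limit. Theorem \ref{T4} answers the first question by a necessary and sufficient condition, and Theorem \ref{T3} answers the second. Both rest on Theorem \ref{T1}, by which every coalescent that comes down from infinity has an almost sure speed depending on $\omega$ only.

\subsection{Related work and perspectives}
For $\Lambda$-coalescents, the comparison with the Laplace exponent of a continuous-state branching process goes back to Bertoin and Le Gall \cite{BLG}. Our flow is a composition of Laplace exponents of the kind that describes branching in a varying environment \cite{BS}. Comparison with a deterministic non-expansive flow was developed by Bansaye \cite{B} to study coming down from infinity. We use the same principle, conditionally on $\omega$.

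Scaling limits of the number of blocks are known for coalescents with dust \cite{GM} and for a class of regular coalescents that stay infinite \cite{MV}. Hydrodynamic limits for Beta-coalescents are found in \cite{MP}, and self-similar limits of one-dimensional decreasing chains in \cite{HM}.

Two questions are not settled here. For an \emph{almost sure} deterministic speed we obtain a necessary condition and a sufficient one, but no equivalence. We also give no integral test for coming down from infinity itself.

\subsection{Biological motivation}
Recurrent bottlenecks lead to irregular coalescents \cite{GMSS}, and one would like to detect them from the site frequency spectrum (SFS). Theorem \ref{T5} shows that the shape of the limiting \emph{expected} SFS depends on a single exponent, and is the one known for Beta-coalescents \cite{BBS}. At this order, the shape of the mean cannot tell the two models apart.

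\section{Main results}

\subsection{Notation}
Let $\cZ=\{z\in\R_+^\N:\sum_i iz(i)\le1\}$, which is compact for the $\ell^1$ norm $|\cdot|$. For a summable sequence $z$, put
\[G_z(q)=\sum_iz(i)\big(1-(1-q)^i\big),\qquad q\in[0,1].\]
The map $z\mapsto G_z$ is a continuous injection of $\cZ$ into the $1$-Lipschitz functions of $C[0,1]$. By compactness, its inverse is uniformly continuous.

Let $\cB$ be the set of Bernstein functions bounded by the identity, that is,
\begin{equation}\label{bern}
\phi(x)=cx+\int_{(0,\infty)}(1-e^{-xy})\lambda(dy),\qquad c\ge0,\quad c+\int y\,\lambda(dy)\le1 .
\end{equation}
These functions are nondecreasing, concave, $1$-Lipschitz, and analytic on $(0,\infty)$. Bernstein functions are stable under composition and pointwise limits \cite[Chapter 3]{SSV}. Hence $\cB$ is a convex semigroup, compact for locally uniform convergence. It acts on $\cZ$ by
\[G_{\phi\star z}=\phi\circ G_z .\]
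Explicitly, $(\phi\star z)(\ell)=cz(\ell)+\int\P(\sum_iiY_{i,y}=\ell)\lambda(dy)$, where the $Y_{i,y}$ are independent Poisson variables with means $yz(i)$.

Put $\delta_\phi(x)=1-\phi(x)/x$. Both $\phi'$ and $\phi(x)/x=\int_0^1\phi'(sx)ds$ are Laplace transforms, so they are nonincreasing and log-convex. In particular $\delta_\phi$ is nondecreasing and concave. The compact sets $\cB_\eta=\{\delta_\phi(1)\ge\eta\}$, $\eta>0$, exhaust $\cB^*=\cB\setminus\{\mathrm{id}\}$.

To $p\in\Delta$ we attach the Poissonized occupancy function
\[\Phi_p(x)=p_0x+\sum_{j\ge1}(1-e^{-xp_j}),\]
which lies in $\cB$. We write $\delta_p=\delta_{\Phi_p}$ and define
\[b(x)=\frac{ax}2+\int\delta_p(x)\nu(dp),\qquad\psi(x)=xb(x),\qquad\sigma(x)=\int\delta_p(x)^2\nu(dp).\]
The function $\psi$ is the one used in \cite{L}. It is convex, and $0<\psi(x)\le\Xi(\Delta)x^2/2$ for $x>0$. By concavity, for $c\ge1$,
\begin{equation}\label{scale}
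F(x)\le F(cx)\le cF(x)\qquad\text{for }F=\phi,\ \delta_\phi,\ b .
\end{equation}

\subsection{A flow of Bernstein functions}
Let $\Psi_0\ge0$ be convex with $\Psi_0(0)=0$, and let $\Pi$ be a measure on $\cB^*$ with $\int\delta_\phi(1)\Pi(d\phi)<\infty$. Given Poisson atoms $(s,\phi_s)$ of intensity $ds\otimes\Pi$, the \emph{flow with drift $\Psi_0$ and jump measure $\Pi$} solves
\begin{equation}\label{flow}
X_t(x)=x-\int_0^t\Psi_0(X_s(x))ds-\sum_{s\le t}\big(X_{s-}(x)-\phi_s(X_{s-}(x))\big).
\end{equation}
The solution is unique, since the distance between two solutions cannot increase. To construct it, keep only the atoms in $\cB_\eta$ and let $\eta\to0$. Discarding atoms changes the solution by at most the sum of the corresponding terms $x-\phi_s(x)$, so the convergence is locally uniform. The generator is
\[\cL F(y)=-\Psi_0(y)F'(y)-\int\big(F(y)-F(\phi(y))\big)\Pi(d\phi).\]

Let $V$ be the flow with drift $ax^2/2$ and atoms $(s,\Phi_p)$, $(s,p)\in\omega$. The drift alone produces the maps $x/(1+atx/2)$, which are in $\cB$, so $V_t\in\cB$. For $x>0$ we have $V_t(x)\ge xe^{-axt/2}\prod_{s\le t}(1-\delta_{p_s}(x))>0$. We write $V_{s,t}$ for the flow from time $s$ to time $t$, $V_t(\infty)=\lim_{x\to\infty}V_t(x)$, and $\P^\omega$ for probability given $\omega$.

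\begin{theorem}[Quenched approximation]\label{T1}
There is a universal constant $C$ with the following property. For every $\Xi$, every $n$, every initial partition and every $q\in(0,1]$, with $x=G_{\hat\mu^n_0}(q)\le n$,
\begin{equation}\label{add}
\P^\omega\Big(\sup_{t\ge0}|G_{\hat\mu_t^n}(q)-V_t(x)|>A\Big)\le\frac{Cx}{A^2},\qquad A>0.
\end{equation}
The coalescent comes down from infinity if and only if $V_t(\infty)<\infty$ a.s.\ for all $t>0$. In that case $N_t/V_t(\infty)\to1$ a.s.\ as $t\to0$.
\end{theorem}

\subsection{Convergence of the rescaled block spectrum}
Define
\[\tau_n=\frac1{b(n)},\qquad\mu^n_t=\frac1n\hat\mu^n_{t\tau_n},\qquad\psi_n(x)=\frac{\psi(nx)}{\psi(n)},\]
and let $\Pi_n$ be the image of $\tau_n\nu$ under $p\mapsto\Phi_p(n\,\cdot)/n$. Consider the condition
\begin{equation}\tag{C}
\psi_n\to\Psi\ \text{ pointwise},\qquad\Pi_n\to\Pi\ \text{ vaguely on }\cB^* .
\end{equation}
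Under (C), let $U$ be the flow with jump measure $\Pi$ and drift $\Psi_0(x)=\Psi(x)-\int(x-\phi(x))\Pi(d\phi)$. Proposition \ref{P2} shows that it is well defined and that $U_t\in\cB$.

\begin{theorem}[Scaling limits]\label{T2}
Let $\Xi$ be arbitrary, and suppose that $\mu_0^n=z_n\to z\neq0$ in $\cZ$.
\begin{enumerate}
\item[(i)] Every subsequence of the integers has a further subsequence along which (C) holds.
\item[(ii)] Along a given subsequence, $\mu^n$ converges in law in $D([0,\infty),\cZ)$ for the $J_1$ topology if and only if (C) holds. The limit is then $\mu_t=U_t\star z$.
\item[(iii)] The limit is deterministic if and only if $\Pi=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Dirichlet coalescents]\label{C1}
In the model \eqref{dir}, assume that $\sum_{k\le x}R(k)\sim\rho x^{1-\alpha}/(1-\alpha)$, with $\rho>0$ and $\alpha\in(0,1)$. Then $\Xi$ is finite if and only if $\E W^{2-\alpha}<\infty$. In that case, normalizing $\E W=1$,
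\[b(n)\sim Kn^{1-\alpha},\qquad K=\frac{\rho\,\Gamma(\alpha)\,\E W^{2-\alpha}}{(1-\alpha)(2-\alpha)},\]
and (C) holds along the whole sequence. Here $\Psi_0=0$, and $\Pi$ is the image of $K^{-1}\rho y^{-\alpha}dy$ under $y\mapsto\phi_y$, where $\phi_y(x)=y\E(1-e^{-xW/y})$.
\end{corollary}

The map $z\mapsto\phi_y\star z$ is the coagulation operator $\mathcal C^y$ of \cite{GMSS}. Thus $(\mu_{Kt})$ is their limit process, and their convergence theorem is a special case.

\subsection{Self-similarity and entrance law}
As in \cite{L}, put $u(x)=\int_x^\infty dy/\psi(y)$. When $u$ is finite, it is a decreasing bijection of $(0,\infty)$, and $v$ denotes its inverse. Under (C), set
\[\kappa(q)=q\Psi_0(1)+\int(1-\phi(1)^q)\Pi(d\phi),\qquad q>0.\]
Let $P_j(t)$, $j\le N_t$, be the asymptotic frequencies of the blocks at time $t$.

\begin{theorem}[Entrance law]\label{T3}
Suppose that (C) holds along the whole sequence. Then $\Psi(x)=x^{1+\beta}$ for some $\beta\in[0,1]$, and $(c^{-1}U_{tc^{-\beta}}(c\,\cdot))_{t\ge0}$ has the law of $U$ for every $c>0$. If $\beta>0$, the coalescent comes down from infinity and the following hold.
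\begin{enumerate}
\item[(i)] $(N_{t\tau_n}/n)_{t>0}\Rightarrow(U_t(\infty))_{t>0}$ for the $J_1$ topology on $(0,\infty)$.
\item[(ii)] The finite measures $n^{-1}\sum_j\mathrm{Dirac}_{nP_j(t\tau_n)}$, $t>0$, converge in finite-dimensional distributions, for the weak topology, to the measures $\lambda_t$ representing $U_t$ in \eqref{bern}.
\item[(iii)] As $t\to0$, $N_t/v(t)\Rightarrow Y$, where the law of $Y$ is determined by
\[\E Y^{k\beta}=\frac1{\kappa'(0)}\prod_{i=1}^{k-1}\frac{i\beta}{\kappa(i\beta)},\qquad k\ge1 .\]
The variable $Y$ is constant if and only if $\Pi=0$.
\end{enumerate}
\end{theorem}

This applies to Corollary \ref{C1} with $\beta=1-\alpha$. The moment formula is of the form known for one-dimensional self-similar entrance laws \cite{BY}.

\subsection{Deterministic and stochastic speeds}
When $u$ is finite, define
\[j_p(y)=u(\Phi_p(y))-u(y),\qquad\Sigma(x)=\int_x^\infty\frac{dy}{\psi(y)}\int\min\{1,b(x)j_p(y)\}^2\,\nu(dp).\]
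Here $j_p(y)$ is the time that the solution of $y'=-\psi(y)$ needs to cover one jump. It is compared with $1/b(x)$, the time over which $x$ blocks are reduced by a constant factor.

\begin{theorem}[Dichotomy]\label{T4}
A $\Xi$-coalescent that comes down from infinity has a deterministic speed if and only if
\[u(1)<\infty\qquad\text{and}\qquad\lim_{x\to\infty}\Sigma(x)=0 .\]
If $u(1)<\infty$ and $\int_1^\infty\sigma(y)\,dy/\psi(y)<\infty$, then $N_t/v(t)\to1$ almost surely.
\end{theorem}

In particular, a coalescent that comes down from infinity with $u=\infty$ never has a deterministic speed, which answers a question in \cite{L}. Limic's regularity condition means that $\sigma$ is bounded, so the last assertion extends her speed theorem.

A deterministic limit in Theorem \ref{T2} does not imply a deterministic speed. Superpose the $\Lambda$-coalescent with $\Lambda(dx)=\log(1/x)dx$ and the model \eqref{dir} with $W=1$, $R(k)=1/k$. Then $b(x)\asymp\log^2x$ and $\sigma(x)\asymp\log x$. Since $\int\delta_\phi(1)^2\Pi_n(d\phi)=\sigma(n)/b(n)\to0$, every limit has $\Pi=0$. However, the events with $k\le x/2$ give $\Sigma(x)\ge c\,u(x)\log x\ge c'>0$ for large $x$.

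\subsection{Site frequency spectrum}
Start from $n$ singletons and place mutations on the tree at rate $r$. Let $S_n(i)$ be the number of mutations carried by exactly $i$ individuals for $i<n$, and $S_n(i)=0$ for $i\ge n$.

\begin{theorem}\label{T5}
Suppose that (C) holds along the whole sequence with $\beta<1$, and let $\mu_t=U_t\star(1,0,\dots)$. Then
\[\frac{S_n}{n\tau_n}\Rightarrow r\int_0^\infty\mu_t\,dt\quad\text{in }\ell^1,\qquad\frac{\E S_n(i)}{n\tau_n}\to\frac{r\,(-1)^{i-1}}{\kappa(1-\beta)}\binom{1-\beta}{i}.\]
\end{theorem}

By Lamperti's time change, the total mass of the limit is $r\int_0^\infty e^{-(1-\beta)\xi_s}ds$, where $\xi$ is a subordinator with Laplace exponent $\kappa$. In the Dirichlet case the integrand is $e^{-\alpha\xi_s}$, in agreement with the normalization $n^\alpha$. The exponent $\alpha-2$ in the arXiv version of \cite{GMSS} comes from the opposite sign in the time change.

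\subsection{Outline of the paper}
Section \ref{s3} derives Theorem \ref{T1} from two urn estimates. Sections \ref{s4} to \ref{s7} prove Theorems \ref{T2} to \ref{T5} in order. Section \ref{s6} does not depend on Sections \ref{s4} and \ref{s5}. Appendix A proves Corollary \ref{C1}. Constants $c,C$ may change from line to line.

\section{Urn estimates. Proof of Theorem \ref{T1}}\label{s3}

\begin{lemma}\label{L1}
Apply the paintbox $p$ to $m\ge1$ blocks, and let $m'$ be the resulting number of blocks. Then
\[0\le\E m'-\Phi_p(m)\le2\delta_p(m),\qquad\Var m'\le2\delta_p(m)\,\E m' .\]
\end{lemma}
\begin{proof}
We have $\E m'-\Phi_p(m)=\sum_{j\ge1}(e^{-mp_j}-(1-p_j)^m)\ge0$. Since $e^{mp_j}(1-p_j)^m\ge(1-p_j^2)^m\ge1-mp_j^2$, this is at most
\[\sum_{j\ge1}mp_j^2e^{-mp_j}\le\sum_{j\ge1}p_j(1-e^{-mp_j})\le2\sum_{j\ge1}p_j\int_0^1(1-e^{-smp_j})ds=2\delta_p(m).\]

Call a block alone if it merges with no other, and let $\pi$ be the probability of this event. Given the choices of all blocks but one, $m'$ is a constant plus the indicator that this block is alone. The Efron--Stein inequality \cite{ES} bounds $\Var m'$ by the sum of the $m$ expected conditional variances, hence by $m\pi(1-\pi)$. At most $m'$ blocks are alone, and at most $2(m-m')$ are not. Thus $m\pi\le\E m'$ and $1-\pi\le2(1-\E m'/m)\le2\delta_p(m)$.
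\end{proof}

These errors are controlled by the increments of $1/V_t$, which add up along the flow.

\begin{proposition}\label{P1}
Let $m_t$ be the number of blocks of the coalescent started from $m_0\ge0$ blocks, and let $x>0$. Under $\P^\omega$, the following process is a supermartingale:
\[M_t=\Big(1+\Big(\frac{m_t}{V_t(x)}-1\Big)^2\Big)e^{-12/V_t(x)} .\]
\end{proposition}
\begin{proof}
The case $m_0=0$ is trivial. Suppose first that $\nu$ is finite. Denote the current value of $(m_t,V_t(x))$ by $(m,y)$. Put $r=m/y$, $\bar r=r\vee1$ and $D=1+(r-1)^2$, so that $\bar r^2\le2D$.

At an atom $p$, let $y'=\Phi_p(y)$ and $\eta=1/y'-1/y=\delta_p(y)/y'$. By \eqref{scale}, $\Phi_p(m)/y'$ lies between $1$ and $r$, and $\delta_p(m)\le\bar r\delta_p(y)$. Lemma \ref{L1} gives
\[\E(m'/y'-1)^2\le(|r-1|+2\bar r\eta)^2+2\bar r^2\eta(1+2\eta)\le(r-1)^2+\bar r^2(6\eta+8\eta^2).\]
So the new value of $D$ has mean at most $D(1+12\eta+16\eta^2)\le De^{12\eta}$, as required.

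Between atoms, $y$ decreases at speed $ay^2/2$, and $m$ drops by one at rate $a\binom m2$. The drift of $D$ is therefore
\[a\Big(-m(r-1)^2+r(r-1)+\frac{r(m-1)}{2y}\Big)\le\frac32ar^2\le3aD,\]
while $e^{-12/y}$ has logarithmic derivative $-6a$. This proves the claim for finite $\nu$.

In general, keep only the atoms with $\sum p_j^2>1/k$. The quantities $\sum p_j^2$ are a.s.\ summable over the atoms in $[0,t]$. Hence the truncated and the original coalescent agree on $[0,t]$ with $\P^\omega$-probability tending to $1$ as $k\to\infty$. The truncated flows decrease to $V$, and bounded convergence concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
{\bf Step 1.} For a set $S$ of individuals, the blocks meeting $S$ form a coalescent in the same environment. Let $m^S_t$ be their number and $M^S$ the corresponding supermartingale. Average over a set $S$ that contains each individual independently with probability $q$. The average of $m^S_t$ is $G_t:=G_{\hat\mu^n_t}(q)$. Also, $m^S_0$ has mean $x$ and variance at most $x$.

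The averaged supermartingale $\bar M$ thus satisfies $\bar M_0\le(1+1/x)e^{-12/x}\le1$. By Jensen's inequality, $e^{12/V_t(x)}\bar M_s-1\ge(G_s/V_s(x)-1)^2$ for $s\le t$. The maximal inequality for nonnegative supermartingales gives
\begin{equation}\label{rel}
\E^\omega\Big(\frac{G_t}{V_t(x)}-1\Big)^2\le e^{12/V_t(x)}-1,\qquad
\P^\omega\Big(\sup_{s\le t}\Big|\frac{G_s}{V_s(x)}-1\Big|>\eps\Big)\le\frac{e^{12/V_t(x)}-1}{\eps^2}.
\end{equation}

{\bf Step 2.} Both $G_t$ and $V_t(x)$ are nonincreasing with values in $[0,x]$. So \eqref{add} is trivial, with $C=4$, unless $x>1$ and $A\ge2$. Let $\zeta$ be the first time at which $V_t(x)\le1$. As $\Phi_p(y)\ge1-e^{-y}$, we have $V_t(x)>1/2$ for $t\le\zeta$.

These times are therefore covered by the intervals $I_k=\{t:y_k/2<V_t(x)\le y_k\}$, where $y_k=2^{-k}x>1/2$ and $k\ge0$. The $I_k$ depend only on $\omega$, and \eqref{rel} gives
\[\P^\omega\Big(\sup_{t\in I_k}|G_t-V_t(x)|>A/2\Big)\le\frac{4y_k^2}{A^2}(e^{24/y_k}-1)\le\frac{Cy_k}{A^2}.\]
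For $t>\zeta$ we have $|G_t-V_t(x)|\le1+|G_\zeta-V_\zeta(x)|$. Summing over $k$ proves \eqref{add}.

{\bf Step 3.} Take $n$ singletons and $q=1$ in \eqref{rel}, and let $n\to\infty$, so that $G_t\uparrow N_t$. The first bound shows that $N_t<\infty$ a.s.\ on $\{V_t(\infty)<\infty\}$, and that $N_t=\infty$ a.s.\ on the complement. If the coalescent comes down from infinity, the second bound passes to the limit by Fatou's lemma. Since $V_t(\infty)\to\infty$ as $t\to0$, it gives $N_t/V_t(\infty)\to1$ a.s.
\end{proof}

\section{Convergence of the flows. Proof of Theorem \ref{T2}}\label{s4}
The rescaled flow $V^n_t(x)=V_{t\tau_n}(nx)/n$ has jump measure $\Pi_n$ and drift $\psi_n(x)-\int(x-\phi(x))\Pi_n(d\phi)$. By \eqref{scale},
\begin{equation}\label{tight}
\psi_n(x)\le x\vee x^2,\qquad\int\delta_\phi(1)\Pi_n(d\phi)\le\psi_n(1)=1 .
\end{equation}

\begin{proposition}\label{P2}
Assume (C) along a subsequence. Then $U$ is well defined and $U_t\in\cB$. Each $V^n$ can be coupled with $U$ so that, for all $T$, $\sup_{t,x\le T}|V^n_t(x)-U_t(x)|\to0$ in probability.
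\end{proposition}
\begin{proof}
Take $\eta$ with $\Pi(\delta_\phi(1)=\eta)=0$. The restrictions of $\Pi_n$ to $\cB_\eta$ converge weakly to that of $\Pi$. So the nonnegative convex functions
\[\psi_{n,\eta}(x)=\psi_n(x)-\int_{\cB_\eta}(x-\phi(x))\Pi_n(d\phi)\]
converge locally uniformly to the analogous function $\Psi_\eta$. Since $\Psi_\eta\downarrow\Psi_0$ as $\eta\to0$, the pair $(\Psi_0,\Pi)$ meets the requirements of \eqref{flow}.

Let $V^{n,\eta}$ be the flow with drift $\psi_{n,\eta}$ that uses only the atoms of $V^n$ in $\cB_\eta$. Define $U^\eta$ likewise. Fix $T\ge1$ and $x\le T$, and write $(X,X')=(V^n(x),V^{n,\eta}(x))$. The common atoms do not increase $(X-X')^2$. The remaining drift of this square is
\[-2(X-X')\big(\psi_{n,\eta}(X)-\psi_{n,\eta}(X')\big)+\int_{\cB^*\setminus\cB_\eta}X^2\delta_\phi(X)^2\,\Pi_n(d\phi)\le T^4\eta ,\]
by \eqref{scale} and \eqref{tight}. Optional stopping gives $\P(\sup_{t\le T}|X_t-X'_t|>\eps)\le T^5\eta/\eps^2$. The same bound holds for $(U(x),U^\eta(x))$. All these flows are $1$-Lipschitz in $x$, so finitely many values of $x$ suffice to control the supremum over $x\le T$.

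For fixed $\eta$, couple the atoms in $[0,T]\times\cB_\eta$ so that, a.s., their times agree for large $n$ and their marks converge. Between atoms the drifts converge uniformly on $[0,T]$. Hence $V^{n,\eta}\to U^\eta$ uniformly on $[0,T]^2$. Now let $\eta\to0$ and $T\to\infty$ slowly enough with $n$. Finally, $U_t\in\cB$ because $\cB$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (i) follows from \eqref{tight} and the convexity of $\psi_n$.

Assume (C). By \eqref{add}, $\sup_t|G_{\mu^n_t}(q)-V^n_t(G_{z_n}(q))|\to0$ in probability for each $q$. Both terms are $1$-Lipschitz in $q$, so this is uniform in $q$. Under the coupling of Proposition \ref{P2} we get
\[\sup_{t\le T}\|G_{\mu^n_t}-G_{U_t\star z}\|_\infty\to0,\qquad\text{and hence}\qquad\sup_{t\le T}|\mu^n_t-U_t\star z|\to0,\]
in probability for every $T$. This implies $J_1$ convergence.

For the converse, by (i) it suffices to show that the law of $\mu$ determines $(\Psi,\Pi)$. The value $\mu_t$ determines $U_t$ on $[0,|z|]$, hence everywhere by analyticity. We recover $\Psi(x)=\lim_{t\to0}(x-\E U_t(x))/t$. As long as $U_{t-}\neq0$, the jumps of $U$ occur exactly at the atoms, and $U_t=\phi_t\circ U_{t-}$ determines $\phi_t$, again by analyticity. So we recover $\Pi$ from
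\[\E\,\#\{t\le1:U_{t-}\ne0,\ \phi_t\in B\}=\Pi(B)\int_0^1\P(U_t\neq0)dt ,\]
where the last integral is positive. This proves (ii).

If $\Pi=0$, then $U$ is deterministic. Otherwise $U$ jumps with positive probability but has no fixed jump time, so $U$ and $\mu$ are random. This proves (iii).
\end{proof}

\section{Self-similarity. Proof of Theorem \ref{T3}}\label{s5}

\begin{lemma}\label{L2}
If $u$ is finite, then $\E V_t(\infty)\le v(t)$, and
\[\E\big(V_t(\infty)-V_t(x)\big)\le\frac{2u(x)}t\,v(t/2)\qquad\text{whenever }u(x)\le t/2 .\]
\end{lemma}
\begin{proof}
Let $m(t,x)=\E V_t(x)$. We have $\partial_tm=-\E\psi(V_t(x))\le-\psi(m)$, so $m(t,x)\le v(t)$. The same formula shows that $m$ is convex in $t$. It is concave and nondecreasing in $x$. With $s=u(x)$, Jensen's inequality gives
\[m(t,\infty)=\E\, m(t-s,V_s(\infty))\le m(t-s,x).\]
By convexity in $t$, $m(t-s,x)-m(t,x)\le(2s/t)\,m(t/2,x)$.
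\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
{\bf Step 1.} By \eqref{scale}, $\psi(x)\sim\psi(\lfloor x\rfloor)$. So (C) makes $\psi$ regularly varying \cite[Theorem 1.4.1]{BGT}, with index $1+\beta\in[1,2]$. For $m=\lfloor cn\rfloor$,
\[V^m_t(x)=\tfrac nm\,V^n_{t\tau_m/\tau_n}(\tfrac mn x),\qquad\tau_m/\tau_n\to c^{-\beta}.\]
As $U$ has no fixed jump time, Proposition \ref{P2} gives the self-similarity. In particular $\E U_t(x)^q=x^q\,\E U_{tx^\beta}(1)^q$. The generator of $U$ therefore maps $x^q$ to $-\kappa(q)x^{q+\beta}$, and
\begin{equation}\label{mom}
\partial_t\E U_t(x)^q=-\kappa(q)\,\E U_t(x)^{q+\beta},\qquad q>0 .
\end{equation}

{\bf Step 2.} Let $\beta>0$. Karamata's theorem gives $u(nx)/\tau_n\to x^{-\beta}/\beta$, and so $v(t\tau_n)/n\to(\beta t)^{-1/\beta}$. By Lemma \ref{L2} and Theorem \ref{T1}, the coalescent comes down from infinity. Since the flow is $1$-Lipschitz, Lemma \ref{L2} also gives, for $t_0>0$ and large $x$,
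\[\limsup_n\E\sup_{t\ge t_0}\big(V^n_t(\infty)-V^n_t(x)\big)\le C(t_0)x^{-\beta}.\]
The proof of that lemma applies to $U$, with $\Psi$ in place of $\psi$, and gives the same bound. Hence, under the coupling of Proposition \ref{P2}, $V^n_t(\infty)\to U_t(\infty)$ in probability, uniformly on compact subsets of $(0,\infty)$. As $\tau_n\to0$, Theorem \ref{T1} yields (i).

{\bf Step 3.} Put $Y=U_{1/\beta}(\infty)$. Applying (i) with $n=\lceil v(t)\rceil$, for which $t\sim\tau_n/\beta$, gives $N_t/v(t)\Rightarrow Y$. By self-similarity, $U_t(\infty)$ has the law of $(\beta t)^{-1/\beta}Y$. Since $\P(U_t(1)>0)\to1$ as $t\to0$, we get $Y>0$ a.s.

By \eqref{mom} and Jensen's inequality, $\E U_t(x)^q\le(\beta\kappa(q)t/q)^{-q/\beta}$. We may thus let $x\to\infty$ in the integrated form of \eqref{mom}, which gives
\[\E Y^{q+\beta}=\frac q{\kappa(q)}\,\E Y^q .\]
Letting $q\to0$ gives $\E Y^\beta=1/\kappa'(0)$, and the other moments follow by induction. They are $O(C^kk!)$, so they determine the law of $Y^\beta$. The ratio $\E Y^{2\beta}/(\E Y^\beta)^2=\beta\kappa'(0)/\kappa(\beta)$ equals $1$ if and only if $\Pi=0$. This proves (iii).

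{\bf Step 4.} Restrict the coalescent to an independent Poisson number of individuals with mean $y$. Given $\omega$ and the frequencies at time $t$, the expected number of its blocks is $\sum_j(1-e^{-yP_j(t)})$, by Kingman's paintbox theorem. Proposition \ref{P1} and Jensen's inequality give, as in \eqref{rel},
\[\E^\omega\Big(\frac{\sum_j(1-e^{-yP_j(t)})}{V_t(y)}-1\Big)^2\le e^{12/V_t(y)}-1 .\]
Use this with $y=nx$ at time $t\tau_n$. By Step 3, $U_t(x)>0$ a.s., so the right side tends to $0$ in probability. Together with Step 2, this gives, for $x\ge0$,
\[\frac1n\sum_je^{-xnP_j(t\tau_n)}\to U_t(\infty)-U_t(x)\]
in probability. The bounded function $U_t$ has no linear part, so the limit is the Laplace transform of $\lambda_t$. This proves (ii).
\end{proof}

\section{Deterministic speeds. Proof of Theorem \ref{T4}}\label{s6}
In this section the coalescent comes down from infinity, $\cL$ is the generator of $V$, and $V_t$ stands for $V_t(\infty)$. By Theorem \ref{T1}, we may replace $N_t$ by $V_t$. From \eqref{scale},
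\begin{equation}\label{uinc}
\frac{1-\theta}{b(y)}\le\int_{\theta y}^y\frac{dz}{\psi(z)}\le\frac{1-\theta}{\theta\, b(y)},\qquad 0<\theta<1 .
\end{equation}
With $\theta=1-\delta_p(y)$, the middle term is $j_p(y)$.

\subsection{A variance formula}
Fix $x>0$. Omitting $x$ from the notation, put
\[f(y)=\frac y{x+y},\qquad H_t(y)=\E f(V_t(y)),\qquad Q_t(y)=\int\big(H_t(y)-H_t(\Phi_p(y))\big)^2\nu(dp).\]
We have $xf\in\cB$, and hence $xH_t\in\cB$.

\begin{lemma}\label{L3}
For $t\ge0$ and $0<y<\infty$,
\begin{gather}
\psi(y)H_t'(y)\le|\cL H_t|(y)=\E|\cL f|(V_t(y))\le4b(x),\label{grad}\\
\Var f(V_t(y))=\E\int_0^tQ_{t-s}(V_s(y))\,ds .\label{var}
\end{gather}
\end{lemma}
\begin{proof}
The first inequality follows from the concavity of $H_t$. For the equality, differentiate $\E H_t(V_h(y))=\E f(V_{t+h}(y))$ at $h=0$ and use $\cL f\le0$.

Since $\frac a2y^2f'(y)\le\frac a2x$, the last inequality in \eqref{grad} reduces to
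\[f(y)-f(\Phi_p(y))=\frac{xy\,\delta_p(y)}{(x+y)(x+\Phi_p(y))}\le4\delta_p(x).\]
This is clear if $y\le x$ or $\delta_p(x)\ge1/4$. Otherwise let $y_0=x/(2\delta_p(x))$. For $x\le y\le y_0$ we have $\delta_p(y)\le y\delta_p(x)/x\le1/2$, so the fraction is at most $2x\delta_p(y)/y\le2\delta_p(x)$. For $y>y_0$ it is at most $x/\Phi_p(y_0)\le2x/y_0=4\delta_p(x)$.

The function $H$ is Lipschitz in both variables, so the bounded martingale $H_{t-s}(V_s(y))$, $s\le t$, has finite variation. Its quadratic variation is the sum of its squared jumps. The compensation formula gives \eqref{var}.
\end{proof}

The quantity $\E f(V_t)$ is continuous and decreases strictly from $1$ to $0$, both in $x$ and in $t$. The equation $\E f(V_t)=1/2$ thus defines a decreasing homeomorphism $x=w(t)$ of $(0,\infty)$. Denote its inverse by $t=T(x)$. Every deterministic speed is equivalent to $w$. Therefore
\begin{equation}\label{equiv}
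\text{a deterministic speed exists}\iff\Var f(V_{T(x)})\to0\ \text{ as }x\to\infty .
\end{equation}

When $u$ is finite, put
\[d_p(y)=\min\{1,b(x)j_p(y)\},\qquad g(y)=\int d_p(y)^2\nu(dp),\]
so that $\Sigma(x)=\int_x^\infty g/\psi$. Integrating \eqref{grad}, and using $0\le H_t\le1$,
\begin{equation}\label{incr}
H_t(y)-H_t(\Phi_p(y))\le4d_p(y).
\end{equation}

\begin{lemma}\label{L4}
Suppose that $u$ is finite. Then $g(cy)\le c^2g(y)$ for $c\ge1$. For all $y\le\infty$ and $z>0$,
\[\E\int_0^\infty g(V_s(y))\ind_{\{V_s(y)>z\}}ds\le64\int_{z/2}^\infty\frac g\psi .\]
\end{lemma}
\begin{proof}
The function $J(y)=-\log(\Phi_p(y)/y)$ is concave and nonnegative, so $J(cy)\le cJ(y)$. We have $j_p(y)=\int_0^{J(y)}ds/b(e^s\Phi_p(y))$, and the integrand is nonincreasing in $s$ and in $y$. Hence $j_p(cy)\le cj_p(y)$, which gives the first claim.

In $(z,2z]$ the flow decreases at mean rate at least $\psi(z)$, and it can decrease by at most $2z$ after entering this interval. So its expected time there is at most $2/b(z)\le4\int_{z/2}^z1/\psi$. Also $\sup_{(z,2z]}g\le16\inf_{[z/2,z]}g$. Apply these bounds to $z,2z,4z,\dots$ and sum.
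\end{proof}

\subsection{Sufficiency}
Suppose that $u$ is finite. We split \eqref{var} according to whether the flow is above $2x$. By \eqref{incr} and Lemma \ref{L4}, the part above $2x$ is at most $C\Sigma(x)$.

For $z\le2x$, concavity gives $H_t(z)-H_t(\Phi_p(z))\le\delta_p(z)H_t(z)\le\delta_p(z)z/x$. Hence
\[Q_t(z)\le\sigma(2x)z^2/x^2\le4\sigma(2x)\psi(z)/\psi(2x).\]
Since $\E\int_0^\infty\psi(V_s(y))\ind_{\{V_s(y)\le2x\}}ds\le2x$, the part below $2x$ is at most $4\sigma(2x)/b(2x)$. By \eqref{uinc}, $g\ge\sigma(2x)/16$ on $[2x,4x]$, and so $\sigma(2x)/b(2x)\le C\Sigma(x)$.

Letting $y\to\infty$ gives $\Var f(V_t)\le C\Sigma(x)$ for all $t$. By \eqref{equiv}, the condition of Theorem \ref{T4} is sufficient.

\subsection{Necessity}
Suppose that $V_t/w(t)\to1$ in probability. We shall reverse \eqref{incr}, up to an error that can be absorbed in $\Sigma(x)$.

\medskip
{\bf Step 1. Large jumps are rare.} For $\phi\in\cB\setminus\{0\}$, the ratio $\phi(y)/\phi(y')$ lies between $1$ and $y/y'$. Take $s=T(y)$, $\phi=V_{s,s+h}$ and $y'=V_s$. This gives
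\begin{equation}\label{restart}
V_h(y)/w(T(y)+h)\to1\quad\text{in probability, as }T(y)+h\to0 .
\end{equation}
Fix $\theta\in(0,1)$ and take $h=T(\theta y)-T(y)$. Since $y-\E V_h(y)\le h\psi(y)$,
\begin{equation}\label{Tinc}
\liminf_{y\to\infty}b(y)\big(T(\theta y)-T(y)\big)\ge1-\theta .
\end{equation}
Summing along a geometric sequence and comparing with \eqref{uinc} shows that $u$ is finite.

Let $z$ be large, let $y\ge z/\theta^2$, and let $k\ge2$ be the largest integer with $z\theta^{-k}\le y$. By \eqref{Tinc}, \eqref{uinc} and \eqref{scale},
\[T(z/\theta)-T(y)\ge\frac{1-\theta}2\sum_{i=2}^k\frac1{b(z\theta^{-i})}\ge c_\theta\big(u(z)-u(y)\big).\]
By \eqref{restart}, at time $T(z/\theta)-T(y)$ the flow from $y$ is above $z$ with probability tending to $1$. Renaming $\theta^2$ as $\theta$, we have shown that for each $\theta\in(0,1)$ there is $c_\theta>0$ with
\begin{equation}\label{slow}
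\sup_{y\ge z/\theta}\P\big(V_{c_\theta(u(z)-u(y))}(y)\le z\big)\to0\qquad\text{as }z\to\infty .
\end{equation}
A single atom in $[0,h]$ with $\Phi_p(y)\le z$ forces $V_h(y)\le z$. Hence
\begin{equation}\label{rare}
\sup_{y\ge z/\theta}\big(u(z)-u(y)\big)\,\nu\big(\Phi_p(y)\le z\big)\to0 .
\end{equation}
Finally, $\sigma(y)\le(1-\theta)b(y)+\nu(\Phi_p(y)\le\theta y)$. By \eqref{rare} and \eqref{uinc}, and since $\theta$ is arbitrary, $\sigma(y)/b(y)\to0$.

\medskip
{\bf Step 2. Estimates at scale $x$.} From now on $x$ is large, $t=T(x)$ and $L=1/b(x)$. Constants do not depend on $x$. Put $c_0=\min\{c_{1/2}/2,1/12\}$ and $y_j=v(u(y)+j)$. Then $y_j$ increases with $y$, and $y_j\ge ye^{-jb(y)}$. By \eqref{uinc}, $y_j\le y/2$ if $j\ge1/b(y)$.

If $y\ge x/32$ and $0<j\le4L$, then $y_j\ge e^{-4}x/32$. Step 1 therefore provides $\eps=\eps(x)\to0$ such that, for all such $y$ and $j$,
\begin{enumerate}
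\item[(a)] $\sigma(y)\le\eps b(y)$;
\item[(b)] $\nu\big(\Phi_p(y)\le y/2,\ j_p(y)\ge j\big)\le\eps/j$;
\item[(c)] $\P(V_{c_0j}(y)\le y_{j/2})\le\eps$, provided $j\ge2/b(y)$.
\end{enumerate}
By \eqref{uinc} and (a), the paintboxes with $\Phi_p(y)>y/2$ contribute at most $4\sigma(y)/(Lb(y))^2\le C\eps/L$ to $g(y)$. By (b), the others contribute at most $\int_0^12r\cdot\eps/(rL)\,dr$. So $g\le C\eps/L$ on $[x/32,\infty)$. Consequently
\begin{equation}\label{edge}
\Sigma(x)<\infty,\qquad\int_{x/32}^{4x}\frac g\psi\le C\eps .
\end{equation}

\medskip
{\bf Step 3. A lower bound on increments.} Fix $s\in(0,t]$ and $y\in[w(s)/2,2w(s)]$, so that $y\ge x/2$. Put $F=H_{t-s}$ and
\[B_j(z)=\ind_{\{z>x/16\}}\int d_p(z)\ind_{\{j_p(z)\ge j/2\}}\nu(dp),\qquad A_j(y)=\E\int_0^{c_0j}B_j(V_r(y))\,dr .\]
We claim that there is $c_1>0$ such that
\begin{equation}\label{low}
2c_1j/L\le F(y)-F(y_j)+4A_j(y)\qquad\text{for }2/b(y)\le j\le4L .
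\end{equation}

Let $h=c_0j\le L/3$, and let $\zeta$ be the first time $r$ at which $V_r(y)\le y_{j/2}$. Dynkin's formula, \eqref{grad} and the Markov property give
\begin{equation}\label{dyn}
F(y)-\E F(V_{h\wedge\zeta}(y))=\int_0^h\E\big[|\cL f|(V_{t-s+r}(y));\ r<\zeta\big]dr .
\end{equation}
For $r\le h$, \eqref{Tinc} gives $w(t+r)\in[x/2,x]$. Moreover $V_{t-s+r}(y)$ is within a factor $2$ of $V_{t-s+r}(w(s))$. By \eqref{restart}, it lies in $[x/5,3x]$ with probability at least $3/4$. On that interval $|\cL f|\ge\psi f'\ge1/(400L)$. Since $\P(\zeta\le h)\le\eps$ by (c), the right side of \eqref{dyn} is at least $2c_1j/L$ for a suitable $c_1$.

If $V_{h\wedge\zeta}(y)\ge y_j$, then $F(y)-F(V_{h\wedge\zeta}(y))\le F(y)-F(y_j)$. Otherwise $\zeta\le h$, and at time $\zeta$ an atom $p$ acts on a point $z\ge y_{j/2}\ge e^{-2}x/2>x/16$, with $j_p(z)\ge j/2$. By \eqref{incr}, the same bound then holds with $4d_p(z)$ added. The compensation formula gives \eqref{low}.

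\medskip
{\bf Step 4. A pointwise bound on $g$.} Let $\cJ=\{2^{2-i}L:i\ge0\}$. For $s$ and $y$ as in Step 3, we show that
\begin{equation}\label{point}
g(y)\le CQ_{t-s}(y)+\frac{C\eps}L\sum_{j\in\cJ}A_j(y).
\end{equation}
Let $j_*$ be the least element of $\cJ$ that is at least $2/b(y)$. It exists because $2/b(y)\le4L$, and $j_*<4/b(y)$. Split the paintboxes into the following classes:
\begin{itemize}
\item $\{j\le j_p(y)<2j\}$, with label $j$, for $j\in\cJ$ and $j_*\le j<4L$;
\item $\{j_p(y)\ge4L\}$, with label $4L$;
\item the small class $\{j_p(y)<j_*\}$, with label $j_*$.
\end{itemize}
On the small class $\Phi_p(y)\ge e^{-4}y$, so \eqref{uinc} gives
\begin{equation}\label{small}
d_p(y)\le e^4\delta_p(y)/(Lb(y)).
\end{equation}
A class with label $j$ contributes at most $C\eps j/L^2$ to $g(y)$. This follows from (a) and \eqref{small} for the small class, and from (b) for the others. If $4A_j(y)\ge c_1j/L$, the contribution is thus at most $C\eps A_j(y)/L$.

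Otherwise \eqref{low} gives $F(y)-F(y_j)\ge c_1j/L$. It is then enough to prove that, on the class,
\begin{equation}\label{rev}
d_p(y)\le C\big(F(y)-F(\Phi_p(y))\big).
\end{equation}
Outside the small class this is immediate, since $\Phi_p(y)\le y_j$ and $d_p(y)\le2j/L$.

For the small class, put $m=1/(L\psi(y))$. Concavity and $y_{j_*}\ge e^{-4}y$ give $F'(e^{-4}y)\ge c_1j_*/(Ly)\ge2c_1m$. By \eqref{grad}, $F'(e^{-5}y)\le4e^{10}m$. As $F'$ is log-convex,
\[F'(e^{-4}y)\le F'(e^{-5}y)^{1-\vartheta}F'(y)^\vartheta,\qquad\vartheta=\frac{e^{-4}-e^{-5}}{1-e^{-5}}.\]
Hence $F'(y)\ge cm$, and $F(y)-F(\Phi_p(y))\ge cm\,y\delta_p(y)=c\,\delta_p(y)/(Lb(y))$. With \eqref{small}, this proves \eqref{rev}. Each label is used at most twice, so \eqref{point} follows.

\medskip
{\bf Step 5. Integration.} Apply \eqref{point} with $y=V_s$ on the event $\{V_s/w(s)\in[1/2,2]\}$. This event has probability at least $1/2$, and on it $g(2w(s))\le16g(V_s)$. Thus
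\begin{equation}\label{three}
\frac1{32}\int_0^tg(2w(s))ds\le C\,\E\int_0^tQ_{t-s}(V_s)ds+\frac{C\eps}L\sum_{j\in\cJ}\E\int_0^tA_j(V_s)ds .
\end{equation}

For $z=2^kx$ with $k\ge0$, \eqref{Tinc} and \eqref{uinc} show that $w$ spends time at least $c\int_{4z}^{8z}1/\psi$ in $[z,2z]$. During that time $16g(2w(s))\ge\sup_{[4z,8z]}g$. So the left side of \eqref{three} is at least $c\int_{4x}^\infty g/\psi$.

The first term on the right is at most $C\Var f(V_t)$. To see this, apply \eqref{var} conditionally on $V_{s_0}$ and let $s_0\to0$.

For the second term, the Markov property gives $\E\int_0^tA_j(V_s)ds\le c_0j\,\E\int_0^\infty B_j(V_r)dr$. The sum of $j/L$ over those $j\in\cJ$ with $j\le2j_p(z)$ is at most $8d_p(z)$. Hence
\[\sum_{j\in\cJ}\frac jLB_j(z)\le8g(z)\ind_{\{z>x/16\}} .\]
By Lemma \ref{L4}, the second term is at most $C\eps\int_{x/32}^\infty g/\psi$.

Combining these three bounds with \eqref{edge},
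\[\Sigma(x)\le C\Var f(V_{T(x)})+C\eps\,\Sigma(x)+C\eps .\]
Since $\Sigma(x)$ is finite and $\eps\to0$, \eqref{equiv} gives $\Sigma(x)\to0$.

\subsection{Almost sure convergence}
Let $v_s=v(u(x)+s)$ and $Z_s=V_s(x)/v_s$, so that $Z_0=1$. The drift of $(Z_s-1)^2$ is
\[-2Z_s(Z_s-1)\big(b(V_s(x))-b(v_s)\big)+Z_s^2\,\sigma(V_s(x)).\]
The first term is nonpositive. The second is at most $16\sigma(v_s)$ while $Z_s\le2$. For $\eta<1$, optional stopping gives
\[\P\Big(\sup_{s\le t}|Z_s-1|>\eta\Big)\le\frac{16}{\eta^2}\int_{v_t}^\infty\frac\sigma\psi .\]
Let $x\to\infty$ and then $t\to0$. This gives $V_t/v(t)\to1$ a.s.\ and completes the proof of Theorem \ref{T4}.\qed

\section{Branch lengths. Proof of Theorem \ref{T5}}\label{s7}
With $m\ge2$ blocks, the number of blocks decreases at mean rate at least $\psi(m)/3$. Indeed, $\binom m2\ge m^2/4$. For $m\ge3$, Lemma \ref{L1} gives $m-\E m'\ge(m-2)\delta_p(m)$, and for $m=2$ we have $2-\E m'=\sum p_j^2\ge\delta_p(2)$.

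Let $h(y)=3\int_0^ydz/b(z\vee1)$. By concavity, $h$ of the number of blocks decreases at mean rate at least $h'(m)\psi(m)/3=m$. So the expected total length of a tree with $m$ leaves is at most $h(m)$. By Karamata's theorem, $h(ny)\sim3n\tau_ny^{1-\beta}/(1-\beta)$.

Put $\Lambda_n=\int_0^\infty\mu^n_t\ind_{\{|\mu^n_t|>1/n\}}dt$. The Markov property at time $A$ and Jensen's inequality give
\[\limsup_n\E\Big|\Lambda_n-\int_0^A\mu^n_tdt\Big|\le\limsup_n\frac{h(n\E|\mu^n_A|)}{n\tau_n}\le\frac3{1-\beta}\big(\E U_A(1)\big)^{1-\beta}.\]
By \eqref{mom} with exponent $1$ and Jensen's inequality, the right side tends to $0$ as $A\to\infty$. Integrating \eqref{mom} with exponent $1-\beta$ then gives
\begin{equation}\label{mean}
\E\int_0^\infty G_{\mu_t}(q)dt=\E\int_0^\infty U_t(q)dt=\frac{q^{1-\beta}}{\kappa(1-\beta)},\qquad q\in[0,1].
\end{equation}
In particular $\Lambda=\int_0^\infty\mu_tdt$ satisfies $\E|\Lambda|<\infty$. By Theorem \ref{T2}, the bounded variables $\int_0^A\mu^n_tdt$ converge in law to $\int_0^A\mu_tdt$. It follows that $\Lambda_n\Rightarrow\Lambda$ and $\E\Lambda_n\to\E\Lambda$ in $\ell^1$.

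Given the tree, the $S_n(i)$ are Poisson variables with means $rn\tau_n\Lambda_n(i)$. For any $I$, the conditional mean of $|S_n/(n\tau_n)-r\Lambda_n|$ is therefore at most
\[\sum_{i\le I}\Big(\frac{r\Lambda_n(i)}{n\tau_n}\Big)^{1/2}+2r\sum_{i>I}\Lambda_n(i).\]
As $n\tau_n\to\infty$ and $(\Lambda_n)$ is tight in $\ell^1$, the difference tends to $0$ in probability. Expanding \eqref{mean} in powers of $1-q$ gives $\E\Lambda(i)$.\qed

\section*{Appendix A: Moment estimates for Dirichlet paintboxes}
We prove Corollary \ref{C1}. Put $\beta=1-\alpha$. Since $\frac13\sum p_j^2\le\delta_p(1)\le\frac12\sum p_j^2$, the measure $\Xi$ is finite if and only if $b(1)<\infty$.

\medskip
{\bf Step 1.} Suppose that $\Xi$ is finite, and let $\ell(x)=\E(W\wedge x)$. The function $x/\ell(x)$ is continuous and nondecreasing from $1$ to $\infty$. Choose $x_k$ with $x_k/\ell(x_k)=2k$. Markov's inequality for the truncated sum gives $\P(W_2+\dots+W_k\ge x_k)\le1/2$. Hence
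\[\E\sum_j(p_j^{(k)})^2\ge\frac k8\P(W>x_k)\ge\frac k8\P\big(W/\ell(W)>2k\big).\]
As $\sum_{k\le x}kR(k)\ge cx^{1+\beta}$ for large $x$, we get $\E(W/\ell(W))^{1+\beta}<\infty$.

The variables $(W\wedge x)/\ell(x)$ have mean $1$ and are dominated by $W/\ell(W)$. If $\ell$ were unbounded, they would tend to $0$ as $x\to\infty$, contradicting dominated convergence. So $\ell$ is bounded, and $\E W^{1+\beta}<\infty$.

\medskip
{\bf Step 2.} Conversely, let $\E W^{1+\beta}<\infty$ and $\E W=1$. Since $W>0$, Chernoff's bound gives $\P(W_1+\dots+W_k<k/2)\le e^{-ck}$. Using $\delta_p(x)\le\sum p_j\min\{1,xp_j/2\}$, we obtain
\[\E\delta_{p^{(k)}}(x)\le e^{-ck}+2\E\big[W\min\{1,xW/k\}\big].\]
Summation by parts gives $\sum_{k>A}R(k)\min\{1,y/k\}\le C\min\{y^\beta,yA^{\beta-1}\}$ for all $y,A>0$. Therefore $b(1)<\infty$, and
\begin{equation}\label{tail}
\limsup_nn^{-\beta}\sum_{k>An}R(k)\,\E\delta_{p^{(k)}}(n)\le C\,\E\min\{W^{1+\beta},W^2A^{\beta-1}\},
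\end{equation}
which tends to $0$ as $A\to\infty$.

\medskip
{\bf Step 3.} If $k/n\to y>0$, the law of large numbers gives $\Phi_{p^{(k)}}(n\,\cdot)/n\to\phi_y$ in probability. This also holds for $y=0$, with $\phi_0=0$, because $\Phi_{p^{(k)}}\le k$. The measure with masses $n^{-\beta}R(k)$ at the points $k/n$ converges weakly to $\rho y^{-\alpha}dy$ on each $[0,A]$. With \eqref{tail}, this gives
\[n^{-\beta}\int F\big(\Phi_p(n\,\cdot)/n\big)\nu(dp)\to\int_0^\infty F(\phi_y)\rho y^{-\alpha}dy\]
for every continuous $F$ on $\cB$ with $|F(\phi)|\le C\delta_\phi(1)$. Taking $F(\phi)=\delta_\phi(1)$ and substituting $s=W/y$,
\[n^{-\beta}b(n)\to\rho\,\E W^{2-\alpha}\int_0^\infty(e^{-s}-1+s)s^{\alpha-3}ds=K .\]
Taking $F$ with compact support in $\cB^*$ gives $\Pi_n\to\Pi$. Taking $F(\phi)=x-\phi(x)$ gives $\psi_n(x)\to\int(x-\phi(x))\Pi(d\phi)$. So (C) holds with $\Psi_0=0$.\qed

\end{document}
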